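\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hr}{H^2_{\mathrm r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Ground States for Self-Similar Zakharov Collapse]{Uniqueness of Ground States for Self-Similar Collapse in the Two-Dimensional Zakharov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the profile equations
\[
\Delta P-P=NP,\qquad \lambda^2(r^2N_{rr}+6rN_r+6N)-\Delta N=\Delta P^2
\]
for self-similar blowup in the Zakharov system on $\R^2$, which Glangetas and Merle solved for small $\lambda>0$ in 1994. We prove that for every $\lambda\ge0$ there is exactly one ground state, that is, one solution whose component $P$ is a positive superposition of centered Gaussians. These solutions make up the entire connected set of radial solutions issuing from the ground state $Q$ of the cubic Schr\"odinger equation. Their mass increases strictly from $\|Q\|_{L^2}^2$ to infinity.

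The main step is the radial nondegeneracy of the linearization, which is nonlocal and not self-adjoint. It follows from a Perron--Frobenius argument and from pointwise bounds that are uniform in $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

The Zakharov system
\begin{equation}\label{Z}
i\partial_tu+\Delta u=nu,\qquad c_0^{-2}\partial_t^2n-\Delta n=\Delta|u|^2
\end{equation}
couples the envelope $u$ of a rapidly oscillating electric field in a plasma to the deviation $n$ of the ion density. Here $c_0>0$ is the speed of sound. The system was introduced in \cite{Z} to describe the collapse of Langmuir waves.

On $\R^2$, collapse can be exactly self-similar. For $\omega>0$ and real radial functions $P$ and $N$, the pair
\begin{equation}\label{ansatz}
u=\frac{\omega}{T-t}\,e^{i\frac{\omega^2-|x|^2/4}{T-t}}P\Big(\frac{\omega x}{T-t}\Big),\qquad
n=\frac{\omega^2}{(T-t)^2}N\Big(\frac{\omega x}{T-t}\Big)
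\end{equation}
solves \eqref{Z} if and only if
\begin{equation}\label{sys}
\Delta P-P=NP,\qquad \lambda^2(r^2N_{rr}+6rN_r+6N)-\Delta N=\Delta P^2,
\end{equation}
where $r=|x|$ and $\lambda=(c_0\omega)^{-1}$. Thus $\lambda$ is the speed at which the core contracts, in units of the speed of sound. For $\lambda=0$ we have $N=-P^2$, and \eqref{sys} becomes
\begin{equation}\label{Q}
-\Delta Q+Q=Q^3 .
\end{equation}

Self-similar collapse was studied formally and numerically in \cite{ZS,BDPP,LPSSW}. Glangetas and Merle \cite{GM1} constructed solutions of \eqref{sys} by continuation from $(Q,-Q^2)$, and Merle \cite{M} proved that no finite energy solution blows up more slowly than \eqref{ansatz}. The profiles were used to produce blowup on the torus in \cite{KM}. Recently Ghoul, Liu and Masmoudi \cite{GLM} proved that the solutions \eqref{ansatz} are asymptotically stable when $\lambda$ is small. We refer to \cite{CCS} for a survey.

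\medskip
These results on the profiles concern the strongly subsonic regime $\lambda\ll1$. As far as we know, it has remained open whether the Glangetas--Merle branch reaches every $\lambda>0$, whether it folds or bifurcates, and which masses it carries. A continuation argument alone cannot decide this, since the branch might turn back or become unbounded at finite $\lambda$.

The difficulty lies in the second equation of \eqref{sys}. It changes type on the sonic circle $r=1/\lambda$, so that $N$ has to be found by integrating away from this circle. The resulting map $P^2\mapsto -N$ is not symmetric and does not preserve positivity. Hence the linearization has no Morse index in the usual sense, and Sturm's oscillation theory does not apply.

\medskip
In this paper we answer the three questions above. Our starting point is that \eqref{sys} is compatible with complete monotonicity in the variable $|x|^2$. For completely monotone solutions, the equations become relations between moments of positive measures. Combined with a maximum principle, these relations show that $1/P$ is convex in $|x|^2$, and this yields bounds that are uniform in $\lambda$. The bounds imply that the linearized problem preserves a cone of monotone functions, and that the generator of dilations is a strict supersolution with respect to this cone. Nondegeneracy follows.

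Some of the methods have precedents. Perron--Frobenius arguments, based on functions generated by symmetries, replace Sturm's theory for a nonlocal linearization in \cite{L}. Uniqueness is derived from nondegeneracy, by continuation to a local equation, in \cite{FL}. For the link between the spectrum of a linearization and the convergence of a normalized iteration, see \cite{PS}.

\medskip
We close the introduction with the known facts. Only part (i) enters our proofs.

\begin{theorem}{\bf (The Subsonic Regime.)}\label{known}
\begin{enumerate}
\item[(i)] Equation \eqref{Q} has a unique positive radial solution $Q\in H^1(\R^2)$. It satisfies $\partial_rQ<0$ for $r>0$, and $Q$ and its derivatives decay exponentially. On radial functions, $-\Delta+1-3Q^2$ has exactly one negative eigenvalue and trivial kernel.
\item[(ii)] For small $\lambda>0$, system \eqref{sys} has a radial solution with $P>0$ that tends to $(Q,-Q^2)$ in $H^1\times L^2$ as $\lambda\to0$. Given $c>\|Q\|_{L^2}$, it is the only one with $P>0$ and $\|P\|_{L^2}<c$, provided that $\lambda$ is small enough depending on $c$.
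\item[(iii)] For small $\lambda>0$, the mass of this solution has positive derivative in $\lambda$.
\end{enumerate}
\end{theorem}

Part (i) is classical \cite{K,W,CGNT}. Parts (ii) and (iii) are from \cite{GM1} and \cite{GLM}, respectively.

\section{Main Results}

As in \cite{GM1}, we first eliminate $N$. We regard radial functions as functions of $z=|x|^2$, and a prime always means $d/dz$. For $\lambda>0$ put
\[
\kappa=\lambda^{-2},\qquad s=\kappa-z,\qquad (\cI g)(z)=\int_0^1\tau^{1/2}g\big(\kappa+\tau(z-\kappa)\big)\,d\tau .
\]
Then $f=\cI g$ solves $-sf'+\frac32f=g$. It is the only locally integrable solution, because the homogeneous solutions are multiples of $|s|^{-3/2}$ on either side of $\kappa$. One integration turns the second equation of \eqref{sys} into $-sN'+\frac32N=\kappa(P^2)'$. We therefore define
\[
K_\lambda f=-\kappa\,\cI f'\quad(\lambda>0),\qquad K_0f=f .
\]
Let $\Hr$ denote the radial functions in $H^2(\R^2)$. For $P\in\Hr$, system \eqref{sys} is equivalent to $N=-K_\lambda(P^2)$ and
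\begin{equation}\label{eq}
-\Delta P+P=K_\lambda(P^2)\,P .
\end{equation}
A nonzero solution $P\in\Hr$ of \eqref{eq} is called a \emph{ground state} if
\begin{equation}\label{mix}
P(x)=\int_{(0,\infty)}e^{-t|x|^2}\,d\varrho(t)\quad\text{with a finite measure }\varrho\ge0 .
\end{equation}
By Bernstein's theorem \cite{Wi}, this says that $P$ is completely monotone in $z$. Appendix~\ref{appQ} shows that $Q$ has this property.

\begin{theorem}{\bf (Existence and Uniqueness of Ground States.)}\label{main}
For every $\lambda\ge0$, equation \eqref{eq} has exactly one ground state $P_\lambda$. The map $\lambda\mapsto P_\lambda\in\Hr$ is continuous. Its graph is the connected component of $(0,Q)$ in the set of all real solutions $(\lambda,P)\in[0,\infty)\times\Hr$ of \eqref{eq}. Moreover, with $N_\lambda=-K_\lambda(P_\lambda^2)$,
\[
1+3\lambda^2\le P_\lambda(0)^2\le6+8\lambda^2,\qquad -6<N_\lambda<0 .
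\]
\end{theorem}

\begin{remarks*}
1) By elliptic regularity, the solutions in Theorem~\ref{known}(ii) converge to $Q$ in $\Hr$. They therefore coincide with $P_\lambda$ for small $\lambda$. So the Glangetas--Merle branch exists for all $\lambda$ and has neither folds nor radial bifurcations.

2) The profile $P_\lambda$ decays exponentially, and $N_\lambda=O(r^{-3})$. Hence \eqref{ansatz} is a finite energy blowup solution for all $c_0>0$ and $\omega>0$, however supersonic the collapse is.

3) We do not claim uniqueness among all positive solutions. Positivity alone may well be insufficient: the three-dimensional profile equations have infinitely many positive solutions \cite{Mas}.
\end{remarks*}

The next result is the main step in the proof of Theorem~\ref{main}.

\begin{theorem}{\bf (Nondegeneracy of Ground States.)}\label{nondeg}
For every $\lambda\ge0$, the operator
\[
L_+\xi=-\Delta\xi+\xi+N_\lambda\xi-2P_\lambda K_\lambda(P_\lambda\xi)
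\]
is an isomorphism from $\Hr$ onto the radial functions in $L^2(\R^2)$.
\end{theorem}

Our last result concerns the mass $M(\lambda)=\|P_\lambda\|_{L^2}^2$ of the solution \eqref{ansatz}.

\begin{theorem}{\bf (Monotonicity of the Mass.)}\label{mass}
The function $M$ is real analytic on $(0,\infty)$ and comparable to $1+\lambda^2$, and
\[
\frac{dM}{d\lambda}\ge\lambda\int_{\R^2}|x|^2N_\lambda^2\,dx>0\qquad\text{for all }\lambda>0 .
\]
In particular, every mass larger than $\|Q\|_{L^2}^2$ belongs to exactly one ground state.
\end{theorem}

\begin{remarks*}
1) The range of masses is optimal, since there is no blowup at or below the mass of $Q$; see \cite{GM2}.

2) The modulation analysis in \cite{GLM} uses the positivity of $dM/d\lambda$. It also needs further spectral estimates, and we do not address dynamical stability for large $\lambda$.
\end{remarks*}

\subsection*{Organization of the Paper}
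Section~\ref{secbounds} derives pointwise bounds for arbitrary ground states. Section~\ref{secnondeg} treats the linearized equation. Section~\ref{seclocal} shows that ground states persist and are locally unique. The theorems are proved in Sections~\ref{secmain} and~\ref{secmass}. Two appendices contain auxiliary facts about $K_\lambda$ and $Q$.

\subsection*{Notation and Conventions}
We write $f_j=(-1)^jf^{(j)}$ for the signed derivatives in $z$. Integrals without limits are taken over $(0,\infty)$ with respect to $dz$. The space $C_0$ consists of the continuous radial functions that vanish at infinity. We often use that a completely monotone function $f$ satisfies $f_{j+1}^2\le f_jf_{j+2}$, so that every $f_j$ is log-convex.

\section{A-Priori Bounds for Ground States}\label{secbounds}

Let $\lambda>0$ and let $P$ be any ground state. We set
\[
p(z)=P(x),\qquad q=\kappa p^2,\qquad W=K_\lambda(P^2)=\cI q_1,\qquad W_{-1}(z)=\int_z^\infty W .
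\]
Then $W$ is completely monotone. Both $p$ and $W$ are smooth up to $z=0$. Indeed, $4p_1(z)=\int_0^1((W-1)p)(\tau z)\,d\tau$, and by \eqref{parts} below $W$ is as regular as $p$ near $0$. Since $W\to0$ at infinity, standard ODE theory gives $\partial_rP/P\to-1$. Hence $p$ and its derivatives decay rapidly, and $W$ is comparable to $z^{-3/2}$ at infinity. The equations read
\begin{gather}
4zp_2=4p_1+(1-W)p,\label{E1}\\
sW_{j+1}+(j+\tfrac32)W_j=q_{j+1}\qquad(j\ge-1).\label{E2}
\end{gather}

We shall work with the quantities
\begin{gather*}
y=\frac{p_1}{p},\qquad X=zy,\qquad k=\frac{pp_2}{p_1^2},\qquad \delta=1-(k-1)X,\\
\ell=\frac{W_1}{W},\qquad \beta=\frac{\ell}{y},\qquad b=\frac{W_1}{4y^2},\qquad \alpha=\frac{W_2}{yW_1}.
\end{gather*}
Log-convexity gives $k\ge1$ and $\delta\le1$. From the definitions we obtain $y'=-(k-1)y^2$, $X'=y\delta$, and
\begin{equation}\label{ratios}
\frac{q_1}{q}=2y,\qquad\frac{q_2}{q_1}=(1+k)y,\qquad\frac{q_3}{q_2}=2ky-\frac{k'}{1+k}.
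\end{equation}
Equation \eqref{E1} and its derivative give
\begin{gather}
4zky^2=4y+1-W,\qquad zk'=b+1-2k\delta,\label{keq}\\
(qX')'=-qy^2(1+b),\qquad(4zqX')'=q\big((zW)'-1\big).\label{poh}
\end{gather}
As $z\to\infty$ we have $4zy^2\to1$, and hence $k\to1$.

We repeatedly use the following elementary fact for $C^1$ functions on an interval containing $\kappa$:
\begin{equation}\label{sonic}
\text{if $sf'>0$ at every point where $f>c$, then $f\le c$.}
\end{equation}
Indeed, $f(\kappa)\le c$, and above the level $c$ the function decreases as we move away from $\kappa$.

\begin{proposition}\label{bounds}
Every ground state with $\lambda>0$ satisfies the following bounds on $[0,\infty)$.
\begin{enumerate}
\item[(i)] $k<2$. In particular, $1/p$ is convex.
\item[(ii)] $\frac25(3-X)\le\beta\le2$. In particular, $W/q$ is nondecreasing.
\item[(iii)] $\delta\ge\max\{1-X,\frac13\}$.
\item[(iv)] $\frac53<W(0)<6$ and $1+3\lambda^2\le p(0)^2\le6+8\lambda^2$. Moreover,
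\[
e^{-5z/4}\le p(z)/p(0)\le(1+z/6)^{-1}.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{bounds}}

\emph{Part} (i). Suppose that $\sup k\ge2$. The supremum is attained at some $z_0\ge0$, and we evaluate all quantities there. Since $zk'=0$, we have $0<b=2k\delta-1$, and so $0<\delta\le1$. Differentiating \eqref{keq} gives
\[
zk''+(1+2\delta-2kX)k'=y\big[\,b\,(2(k-1)-\alpha)+2k(k-1)\delta\,\big].
\]
The left side is $zk''\le0$ if $z_0>0$, and it is $3k'\le0$ if $z_0=0$. In both cases,
\[
\alpha\ge2(k-1)+\frac{2k(k-1)}{2k-1}+\frac{3|k'|}{(2k-1)y}\ge3k-\frac83+\frac{3|k'|}{2(1+k)y}.
\]
With $g=q_3/(yq_2)$, we conclude from \eqref{ratios} that
\begin{equation}\label{alpha}
\alpha\ge\tfrac32g-\tfrac83,\qquad g\ge2k\ge4 .
\end{equation}

\emph{Case 1: $z_0\le\kappa$.} Put $a=sy\ge0$. By Bernstein's theorem there is a positive random variable $T$ with moments
\[
m_j=\mathbf E\,T^j=\frac{W_{j+1}}{y^jW_1}\qquad(j\ge-2).
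\]
Note that $m_1=\alpha$. Taking quotients of consecutive equations in \eqref{E2}, we find
\begin{align}
a(g\alpha-m_2)&=\tfrac72\alpha-\tfrac52g,\label{m1}\\
\tfrac32(1+k)m_{-1}&=\tfrac52+a(\alpha-1-k),\label{m2}\\
m_{-2}&=\tfrac32m_{-1}-a(2m_{-1}-1).\label{m3}
\end{align}
By \eqref{alpha}, the right side of \eqref{m1} is at least $\frac53$, so that $g\alpha-m_2>0$. Also $\alpha\ge\frac{10}3$, and
\[
(g\alpha-m_2)+\operatorname{Var}T=\alpha(g-\alpha)\le\alpha\big(\tfrac{16}9-\tfrac\alpha3\big)\le\tfrac{20}9 .
\]
Hence $\operatorname{Var}T\le\frac{20}9$ and $a\ge\frac34$. Since $\alpha-1-k\ge2k-\frac{11}3>0$, equation \eqref{m2} yields
\[
m_{-1}\ge\frac{k-1/6}{k+1}\ge\frac{11}{18}.
\]
Then \eqref{m3} gives $m_{-2}\le\frac34$, so that $\operatorname{Var}(1/T)\le\frac34-\frac{121}{324}<\frac25$. It follows that
\[
\operatorname{Var}T\cdot\operatorname{Var}(1/T)<\tfrac89,\qquad|\operatorname{Cov}(T,1/T)|=\alpha m_{-1}-1\ge\tfrac{28}{27}.
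\]
This contradicts the Cauchy--Schwarz inequality.

\emph{Case 2: $z_0>\kappa$.} Put $d=|s|y$, $v=(k-1)d$ and $n=\frac{k+1}{k-1}\le3$. We have $v<1-\delta<1$. As $k(z_0)$ is the maximum of $k$, the function $1/y$ has slope at most $k(z_0)-1$. Integrating the second identity in \eqref{ratios}, we get
\[
q_1(z_0-h)\le q_1(z_0)\big(1-(k-1)yh\big)^{-n}\qquad\text{for }0\le h\le|s|.
\]
Since $W=\cI q_1$, this implies
\begin{equation}\label{series}
\Xi:=\frac{3W}{2q_1}\le\frac32\int_0^1\frac{\tau^{1/2}\,d\tau}{(1-v(1-\tau))^{n}}=\sum_{j\ge0}\frac{(n)_j}{(5/2)_j}\,v^j ,
\end{equation}
where $(\cdot)_j$ is the rising factorial. Equation \eqref{E2} with $j=0,1$ gives $\Xi>1$ and $\frac52-d\alpha=nv/(\Xi-1)$. By \eqref{alpha} we have $d\alpha>3v$. Therefore
\[
v<\tfrac56,\qquad\Xi-1>\frac{nv}{5/2-3v}.
\]
But consecutive coefficients in \eqref{series} have ratio at most $\frac65$. Thus $\Xi-1\le\frac25nv/(1-\frac65v)$, a contradiction.

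\medskip
\emph{Part} (ii). From \eqref{E2} and \eqref{ratios} we get $s\ell+\frac32=q_1/W>0$ and
\begin{equation}\label{beta}
s\beta'=\big(s\ell+\tfrac52\big)(\beta-2)+\tfrac32\big(\tfrac73-k\big).
\end{equation}
By (i) and \eqref{sonic}, we have $\beta\le2$. On $[0,\kappa]$, equation \eqref{beta} now gives $s\beta'\le\frac52\beta-3$. Applying \eqref{sonic} to $-\beta$, we obtain $\beta\ge\frac65$ there. For $z>\kappa$ we use $\ell'\le0$ and $k\ge1$ to find
\[
0\le\frac{s\ell'}{y}=\tfrac52\beta+s\ell\beta-(1+k)\big(s\ell+\tfrac32\big)\le\tfrac52\beta-3+|s|y\,\beta(2-\beta)\le\tfrac52\beta-3+X .
\]

\emph{Part} (iii). The bound $\delta\ge1-X$ follows from (i). By \eqref{poh}, the function $qy(\delta-\frac13)$ has derivative $qy^2(\frac{1+k}3-1-b)<0$. It tends to $0$ at infinity, and so it is positive.

\medskip
\emph{Part} (iv). Integrating the second identity in \eqref{poh}, we obtain the virial identity
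\begin{equation}\label{virial}
\int q=\int q\,(zW)'=\int zq_1W .
\end{equation}
As $W/q$ is nondecreasing and not constant, it follows that
\[
\int q>\frac{W(0)}{q(0)}\int zq_1q=\frac{W(0)}{2q(0)}\int q^2 .
\]
The function $\chi=p(0)/p$ is increasing and convex. Therefore
\[
\int(3\chi^{-4}-\chi^{-2})\,dz=\int_1^\infty(3\chi^{-4}-\chi^{-2})\,\frac{d\chi}{\chi'}\ge0 .
\]
Indeed, the weight $1/\chi'$ decreases, while $3\chi^{-4}-\chi^{-2}$ has integral zero and changes sign once, from positive to negative. Thus $3\int q^2\ge q(0)\int q$, and $W(0)<6$ follows.

At $z=0$, equations \eqref{keq} give $4y=W-1$ and $\beta W/(W-1)=b=2k-1<3$. Since $\beta(0)\ge\frac65$, we get $W(0)>\frac53$ and $\frac16<y(0)<\frac54$. The bounds on $p/p(0)$ now follow from the convexity of $\log p$ and of $1/p$. Finally, \eqref{E2} with $j=0$ reads
\[
p^2=\tfrac12\beta W+\frac{3W}{W-1}\,\lambda^2\qquad\text{at }z=0,
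\]
which gives the bounds on $p(0)$. \hfill$\blacksquare$

\section{Radial Nondegeneracy}\label{secnondeg}

We write $L_-=-\Delta+1-K_\lambda(P^2)$. In Section~\ref{seclocal} we shall need the following statement, which is stronger than $\ker L_+=\{0\}$.

\begin{proposition}\label{spec}
Let $P$ be a ground state with $\lambda\ge0$, and let $\gamma\in\mathbf C$ with $0<|\gamma|\le1$. If a complex-valued $\xi\in\Hr$ satisfies
\begin{equation}\label{lin}
L_-\xi=2\gamma\,PK_\lambda(P\xi),
\end{equation}
then $\xi=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{spec}}

First let $\lambda=0$, so that $P=Q$. Suppose $\xi\ne0$. Pairing \eqref{lin} with $Q$ gives $\int_{\R^2}Q^3\xi\,dx=0$. Pairing it with $\xi$ shows that $\gamma$ is real and that $\langle\xi,L_+\xi\rangle\le0$. Since $L_+Q=-2Q^3$, the operator $L_+$ is nonpositive on the two-dimensional span of $Q$ and $\xi$. This contradicts Theorem~\ref{known}(i).

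\medskip
From now on let $\lambda>0$. We introduce two linear operators. The first is
\[
\cA\psi=W^{-1}\,\cI(q_1\psi).
\]
It acts on those $\psi\in C^1[0,\infty)$ for which $q_1\psi$ decays rapidly, and $\cA\psi$ is then bounded and $C^1$. For $h\in C^1[0,\infty)$ of polynomial growth, we put
\[
\bar h=\frac{\int qWh}{\int qW},\qquad m_h(z)=2\int_0^zqW(h-\bar h),\qquad\cB h=\frac1{8q}\Big(\frac{m_h}{X}\Big)'.
\]
Then $\cB h$ is continuous on $[0,\infty)$, and $\cB$ annihilates constants.

The role of $\cB$ is the following. Let $\phi$ be smooth near $0$, with $zq\phi'\to0$ at infinity, and set
\begin{equation}\label{psi}
\psi=\frac{(q\phi)_1}{q_1}=\phi-\frac{\phi'}{2y}.
\end{equation}
Then
\begin{equation}\label{rule}
-4(zq\phi')'=2qWh\quad\Longrightarrow\quad\bar h=0\ \text{ and }\ \psi'=\cB h .
\end{equation}
Indeed, integration gives $\bar h=0$ and $m_h=-4zq\phi'$. Thus $\psi=\phi+m_h/(8qX)$, and differentiation proves \eqref{rule}.

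Now let $\xi$ solve \eqref{lin}, and take $\phi=\xi/P$. As a function of $z$, the solution $\xi$ is $C^2$, and it is smooth near $0$ by the argument used for $p$. Since $K_\lambda(P\xi)=W\cA\psi$, equation \eqref{lin} becomes $-4(zq\phi')'=2\gamma\,qW\cA\psi$. Hence
\begin{equation}\label{fix}
\psi'=\gamma\,\cB\cA\psi,\qquad\int qW\cA\psi=0 .
\end{equation}
We first show that $\cA$ and $\cB$ respect monotonicity.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(i)] If $\psi$ is nondecreasing, then so is $\cA\psi$.
\item[(ii)] If $h'\ge0$, then $\cB h\ge0$. If $h'>0$ on $[0,\infty)$, then $\cB h>0$ on $[0,\infty)$.
\item[(iii)] If $h$ is bounded, then $\cB h=o(y)$ as $z\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The value $\cA\psi(z)$ is the mean of $\psi$ over the interval between $z$ and $\kappa$, with the weight $|t-\kappa|^{1/2}q_1(t)$. This weight does not depend on $z$.

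(ii) Let $G(z)=\int_0^zqW$. We claim that
\begin{equation}\label{G}
X'G\ge XqW .
\end{equation}
Put $E(t)=(e^t-1)/t$. Since $qW$ is log-convex, we have $G\ge zqW\,E((2+\beta)X)$. So it suffices to show that $\delta E((2+\beta)X)\ge1$. Proposition~\ref{bounds}(ii), together with $\beta>0$ in the range $X\ge1$, gives
\[
(2+\beta)X\ge\tfrac{29}{10}\min\{X,\tfrac23\}.
\]
Now $E(\frac{29}{15})>3$, because $e^{29/15}>6.9$. As $\delta\ge\frac13$, this settles the case $X\ge\frac23$. For $X\le\frac23$, we use $\delta\ge1-X$ and consider
\[
E\big(\tfrac{29}{10}X\big)-\frac1{1-X}=\sum_{j\ge1}\Big(\frac{(29/10)^j}{(j+1)!}-1\Big)X^j .
\]
The coefficients are positive for $j\le3$ and negative for $j\ge4$. So the sum, divided by $X^3$, is decreasing. It is positive at $X=\frac23$, and \eqref{G} follows.

If $h'\ge0$, then $m_h\le0$. With $J(z)=\int_0^z(qW)(t)\,(h(z)-h(t))\,dt\ge0$, we have
\[
8qX^2\,\cB h=2XqW(h-\bar h)-X'm_h=2(\bar h-h)(X'G-XqW)+2X'J .
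\]
The middle expression is nonnegative where $h\ge\bar h$, and the last one is nonnegative where $h<\bar h$. If $h'>0$, then $m_h<0<J$ for $z>0$. Moreover, $h(0)<\bar h$ and $J/z^2$ has a positive limit at $0$. This gives strict positivity, including at $z=0$.

(iii) Since $(q/y)'=-(3-k)q\le-q$, we have $\int_z^\infty q\le q/y$. Hence $|m_h|\le CqW/y$ and $|m_h'|\le CqW$. For large $z$ this gives $|\cB h|\le CW/X$. The claim follows from $Xy\to\frac14$ and $W\to0$.
\end{proof}

Our comparison function comes from the generator of dilations. For $\phi=1+2X$, formula \eqref{psi} produces
\[
\Omega=(1+k)X=zq_2/q_1 .
\]
By \eqref{keq} and Proposition~\ref{bounds}(i),
\begin{equation}\label{Omega}
\Omega'=y\big(1+b-(k-1)\delta\big)\ge(2-k)y>0 .
\end{equation}
From \eqref{poh} and \eqref{rule} we get $\Omega'=\cB(z\ell+1/W)$. To compute $\cA\Omega$, we put
\[
Y=\cI q_2-W_1,\qquad U=Y/W .
\]
Since $W_1=\int_0^1\tau^{3/2}q_2(\kappa+\tau(z-\kappa))\,d\tau$, we have $\cI(zq_2)=zW_1+\kappa Y$. Therefore
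\begin{equation}\label{super}
\cA\Omega=z\ell+\kappa U,\qquad\Omega'=\cB\cA\Omega+\cB\Gamma,\qquad\text{where }\ \Gamma=\frac1W-\kappa U .
\end{equation}
By \eqref{E2}, we also have $-sY'+\frac32Y=W_1$, that is, $Y=\cI W_1$. Hence $U$ is bounded and
\begin{equation}\label{U}
U=\cA(W_1/q_1),\qquad U+\ell=\cA(q_2/q_1).
\end{equation}

\begin{lemma}\label{Gamma}
We have $\Gamma'>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Set
\[
\zeta=s\ell>-\tfrac32,\qquad t=z\ell,\qquad\Phi=U'/\ell^2,\qquad\nu=-\ell'/\ell^2\ge0 .
\]
Then $\Gamma'=\ell\,(1/W-(\zeta+t)\Phi)$. Log-convexity gives $We^{t}\le W(0)<6$. So it suffices to prove that
\begin{equation}\label{goal}
(\zeta+t)\Phi\le\tfrac16e^t .
\end{equation}
Note that $\zeta+t=\kappa\ell>0$. The equation for $Y$ becomes
\begin{equation}\label{Ueq}
(\zeta+\tfrac32)U=\ell\,(1+\zeta\Phi).
\end{equation}

Let $z>\kappa$. Since $W_1$ is convex and $W_2\ge\ell W_1$, we have $\cI W_1\ge W_1(\frac23+\frac4{15}|\zeta|)$. Inserting this into \eqref{Ueq} gives $\Phi\le\frac4{15}(1+|\zeta|)\le\frac4{15}e^{-\zeta}$. Now \eqref{goal} follows from $\zeta+t\le e^{\zeta+t-1}$.

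Next we work on $[0,\kappa]$, where $\zeta\ge0$. As $q_2/q_1$ is nonincreasing, \eqref{U} and Lemma~\ref{cone}(i) imply $\Phi\le\nu$. Differentiating \eqref{Ueq} and using $\zeta'=-\ell(1+\nu\zeta)$, we obtain
\[
(\zeta+\tfrac32)\,s\Phi'=\big(\zeta^2+3\zeta+\tfrac{15}4\big)\Phi+\nu\big(\tfrac32+(\zeta^2+3\zeta)\Phi\big)-1 .
\]
Let $a\in\{0,3\}$, and consider a point where $(\zeta+a)\Phi$ attains a positive maximum over $[0,\kappa]$. There we have $s\,((\zeta+a)\Phi)'\le0$, also if the point is an endpoint. Hence $s\Phi'\le(\frac{\zeta}{\zeta+a}+\nu\zeta)\Phi$. Together with $\nu\ge\Phi$, this yields
\[
\Big(\zeta^2+3\zeta+\frac{21}4+\frac32\zeta\Phi-\frac{\zeta(\zeta+\frac32)}{\zeta+a}\Big)\Phi\le1 .
\]
If $a=0$ and $\zeta\Phi>\frac16$, the bracket exceeds $\zeta^2+2\zeta+4\ge6\zeta$, which is impossible. If $a=3$, the bracket is at least $\frac74(\zeta+3)$. We have shown that
\[
\zeta\Phi\le\tfrac16\quad\text{and}\quad(\zeta+3)\Phi\le\tfrac47\qquad\text{on }[0,\kappa].
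\]
Where $\zeta\ge\frac12$, we get $(\zeta+t)\Phi\le\frac16+\frac8{49}t$. Where $\zeta\le\frac12$, we get $(\zeta+t)\Phi\le\frac4{21}e^{t-1/2}$. Both bounds imply \eqref{goal}.
\end{proof}

We can now complete the proof of Proposition~\ref{spec}. By \eqref{super} and the two lemmas,
\begin{equation}\label{strict}
\cB\cA\Omega<\Omega'\qquad\text{on }[0,\infty).
\end{equation}
Suppose that the solution $\psi$ of \eqref{fix} is not constant. By Lemma~\ref{cone}(iii) and \eqref{Omega}, the quotient $|\psi'|/\Omega'$ tends to $0$ at infinity. So it attains a maximum $C>0$. For every $\theta\in\R$, the function $C\Omega-\operatorname{Re}(e^{i\theta}\psi)$ is nondecreasing. Lemma~\ref{cone} then gives
\[
|\psi'|\le|\cB\cA\psi|\le C\,\cB\cA\Omega<C\,\Omega'\qquad\text{on }[0,\infty),
\]
a contradiction. Thus $\psi$ is constant, and the second identity in \eqref{fix} forces $\psi=0$. By \eqref{psi}, the product $P\xi$ is constant, and so $\xi=0$. \hfill$\blacksquare$

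\section{Local Uniqueness}\label{seclocal}

The implicit function theorem alone would not tell us that nearby solutions are again of the form \eqref{mix}. We therefore use an iteration that preserves this form.

\begin{proposition}\label{local}
Let $P_*$ be a ground state for $\lambda_*\ge0$. There is a neighborhood of $P_*$ in $\Hr$ which, for every $\lambda\ge0$ close to $\lambda_*$, contains exactly one solution of \eqref{eq}. This solution depends continuously on $\lambda$, and it is a ground state.
\end{proposition}

\subsection{Proof of Proposition \ref{local}}

For real $V\in C_0$, the operator $A_V=(1-\Delta)^{-1}V$ is compact on $\Hr$ and symmetric for the $H^1$ inner product. Put $f_*=P_*/P_*(0)$ and $V_*=K_{\lambda_*}(f_*^2)>0$. The operator $A_{V_*}$ is positivity improving and has the positive eigenfunction $f_*$. So the corresponding eigenvalue $P_*(0)^{-2}$ is simple and strictly dominant. For $V$ near $V_*$, it follows that $A_V$ has a simple, strictly dominant eigenvalue $\Lambda(V)>0$. Let $\Pi(V)\in\Hr$ be the eigenfunction with value $1$ at the origin. Both $\Lambda$ and $\Pi$ are analytic in $V$.

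On a neighborhood of $f_*$ in $\{f\in\Hr:f(0)=1\}$ we define
\[
F_\lambda(f)=\Pi\big(K_\lambda(f^2)\big).
\]
The solutions of \eqref{eq} near $P_*$ are exactly the functions $\Lambda(K_\lambda(f^2))^{-1/2}f$, where $f$ is a fixed point of $F_\lambda$ near $f_*$. By Lemma~\ref{K} in Appendix~\ref{appK}, both $F_\lambda(f)$ and its derivative $DF_\lambda(f)$ are continuous in $(\lambda,f)$, and the derivative is compact.

Suppose that $DF_{\lambda_*}(f_*)$ has an eigenvalue $1/\gamma$ with $0<|\gamma|\le1$. Let $g$ be an eigenfunction, so that $g(0)=0$. Differentiating the equation $\Lambda(1-\Delta)\Pi=V\Pi$, we find
\[
L_-g=2\gamma P_*K_{\lambda_*}(P_*g)+c\,P_*K_{\lambda_*}(P_*^2)
\]
with a constant $c$. Then $\xi=g+\frac{c}{2\gamma}P_*$ solves \eqref{lin}, and so $\xi=0$ by Proposition~\ref{spec}. Since $g(0)=0$, we get $c=0$ and $g=0$, a contradiction.

Thus $DF_{\lambda_*}(f_*)$ has spectral radius less than $1$. In a suitable equivalent norm, $F_\lambda$ is therefore a uniform contraction of a small closed ball around $f_*$, for all $\lambda$ near $\lambda_*$. Its fixed point is unique, depends continuously on $\lambda$, and equals $\lim_{j\to\infty}F_\lambda^j(f_*)$.

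It remains to see that $F_\lambda$ preserves complete monotonicity. This property is preserved by products, by pointwise limits, and by $K_\lambda$. It is also preserved by $(1-\Delta)^{-1}$, because
\[
(1-\Delta)^{-1}e^{-t|x|^2}=\int_0^\infty\frac{e^{-\tau}}{1+4t\tau}\exp\Big(-\frac{t|x|^2}{1+4t\tau}\Big)\,d\tau .
\]
Hence, if $f$ is completely monotone and $V=K_\lambda(f^2)$, then so is
\[
F_\lambda(f)=\lim_{j\to\infty}\frac{A_V^jf_*}{(A_V^jf_*)(0)}.
\]
This completes the proof. \hfill$\blacksquare$

\section{Proof of Theorems \ref{main} and \ref{nondeg}}\label{secmain}

Let $\mathcal G\subset[0,\infty)\times\Hr$ be the set of all pairs $(\lambda,P)$ in which $P$ is a ground state. By Theorem~\ref{known}(i) and Appendix~\ref{appQ}, its fiber over $\lambda=0$ consists of $Q$ alone.

We claim that the projection $\mathcal G\to[0,\infty)$ is proper. Take a sequence in $\mathcal G$ along which $\lambda$ is positive and bounded. By Proposition~\ref{bounds}, the functions $p$ and $W$ are uniformly bounded. They are also uniformly Lipschitz in $z$, since $p_1\le y(0)p(0)$ and $W_1\le2y(0)W(0)$. Moreover, $P\le C(1+|x|^2)^{-1}$. Hence a subsequence of $P$ and of $\Delta P=(1-W)P$ converges in $L^2(\R^2)$, so that $P$ converges in $\Hr$. The limit is completely monotone and satisfies $P(0)\ge1$. By Lemma~\ref{K}, it solves \eqref{eq}. This proves the claim.

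By Proposition~\ref{local}, the projection is also a local homeomorphism. The number of ground states is therefore finite and locally constant in $\lambda$, and hence equal to $1$. Thus $\mathcal G$ is the graph of a continuous map. It is closed and connected. By Proposition~\ref{local}, it is also open in the set of all real solutions, and so it is a connected component of this set. The stated bounds follow from Proposition~\ref{bounds}(iv) for $\lambda>0$. For $\lambda=0$ they follow by letting $\lambda\to0$; here the strict inequality $Q(0)^2<6$ is obtained as in the proof of (iv), using that $1/Q$ is convex in $z$ and not affine. This proves Theorem~\ref{main}.

Finally, $L_+$ is a compact perturbation of $1-\Delta$ by Lemma~\ref{K}. It is injective by Proposition~\ref{spec} with $\gamma=1$. The Fredholm alternative gives Theorem~\ref{nondeg}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{mass}}\label{secmass}

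We fix $\lambda>0$ and keep the notation of Sections~\ref{secbounds} and~\ref{secnondeg}. One more pointwise bound is needed.

\begin{lemma}\label{Umono}
The function $U$ is nondecreasing.
\end{lemma}

\begin{proof}
Put $R=q_1q_3/q_2^2$ and $\Theta=\alpha/(1+k)$. By \eqref{U} and Lemma~\ref{cone}(i), it suffices to show that $W_1/q_1$ is nondecreasing, which means that $\Theta\le1$. Equation \eqref{E2} gives
\[
s\Theta'=\Big(1+\frac{q_2}{W_1}\Big)(\Theta-1)-\frac52\Big(R-\frac75\Big).
\]
By \eqref{sonic}, it follows that
\begin{equation}\label{Theta}
\Theta\le\tfrac52(R_*-1),\qquad\text{where }R_*=\max\{\sup R,\tfrac75\}.
\end{equation}
So it is enough to prove that $\sup R<\frac75$.

Write $c=1+k$ and $\sigma_j=p_j/(y^jp)$. Leibniz's rule for $q=\kappa p^2$ gives $\sigma_3=Rc^2-3k$ and $q_4=2qy^4(\sigma_4+4\sigma_3+3k^2)$. Differentiating \eqref{E1} once and twice, we obtain
\begin{equation}\label{sigma}
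b=2k-1-(\sigma_3-k)X,\qquad b(\alpha+2)=3\sigma_3-k-(\sigma_4-k^2)X .
\end{equation}
Since $b>0$, the first identity shows that $\limsup_{z\to\infty}R\le1$.

Suppose that $\sup R\ge\frac75$, and consider a point where the supremum is attained. There either $X=0$ or $R'=0$. In the second case $q_4/q_3=(2R-1)cy$. In both cases we may therefore replace $\sigma_4$ in \eqref{sigma} by
\[
\sigma_*=R(2R-1)c^3-4\sigma_3-3k^2 .
\]
Freeze the values of $k\in[1,2]$ and $R\ge\frac75$ at this point, and define the affine function
\[
H(t)=3\sigma_3-k-(\sigma_*-k^2)t-\big(\tfrac52(R-1)c+2\big)\big(2k-1-(\sigma_3-k)t\big).
\]
By \eqref{Theta} and \eqref{sigma}, we have $H(X)\le0$ and $0\le X<t_1$, where $t_1=(2k-1)/(\sigma_3-k)>0$. We reach a contradiction by showing that $H(0)>0$ and $H(t_1)>0$.

The value $H(0)$ is affine in $R$, with slope $c(\frac{11}2-2k)>0$. At $R=\frac75$ it equals $\frac{11}5(k-\frac32)^2+\frac94$. Hence $H(0)>0$. Next,
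\[
(\sigma_3-k)H(t_1)=(5-k)c^3R^2-(5+13k-2k^2)c^2R+4k(2k^2+3k+3).
\]
For $R\ge\frac75$, the derivative of the right side in $R$ is at least $c^2(9-\frac95k-\frac45k^2)>0$. At $R=\frac75$, and with $\varepsilon=k-1\in[0,1]$, the right side equals
\[
\tfrac1{25}\big(128-40\varepsilon-52\varepsilon^2+67\varepsilon^3+21\varepsilon^4\big)>0 .
\]
Hence $H(t_1)>0$ as well.
\end{proof}

We turn to the mass. For $\mu$ near $1$, the function $P^\mu(x)=\sqrt\mu\,P_{\lambda/\sqrt\mu}(\sqrt\mu\,x)$ solves
\[
-\Delta P^\mu+\mu P^\mu=K_\lambda\big((P^\mu)^2\big)P^\mu
\]
and has mass $M(\lambda/\sqrt\mu)$. It is continuous in $\mu$ with values in $\Hr$. By Theorem~\ref{nondeg} and the implicit function theorem, it is analytic in $\mu$. Hence $M$ is analytic. The derivative $\xi=\partial_\mu P^\mu|_{\mu=1}$ satisfies $L_+\xi=-P$. We put
\[
\dot q=2\kappa P\xi,\qquad\eta=2K_\lambda(P\xi)=\cI\dot q_1 .
\]

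By \eqref{virial} and scaling, $P^\mu$ satisfies $\mu\int q=\int zq_1W$. The right side is a bounded quartic form on $\Hr$, by the estimates in Appendix~\ref{appK}, so we may differentiate in $\mu$. We then substitute $q_1=sW_1+\frac32W$ and $\dot q_1=s\eta_1+\frac32\eta$, and integrate by parts. Since $W$ and $\eta$ are $O(z^{-3/2})$, this gives
\begin{equation}\label{dvirial}
\int q=\frac12\int(\kappa+z)W^2,\qquad\int q+\int\dot q=\int(\kappa+z)W\eta .
\end{equation}

Let $\psi$ be given by \eqref{psi} with $\phi=\xi/P$. Then $\eta=2W\cA\psi$ and $-4(zq\phi')'=q(\eta-1)$. By \eqref{rule},
\[
\int q\eta=\int q,\qquad\psi'=\cB\cA\psi-\tfrac12\cB(1/W).
\]
In view of \eqref{super}, the function $\Psi=2\psi+\Omega$ satisfies
\[
\Psi'=\cB h,\qquad\text{where }\ h=\cA\Psi-\kappa U=\frac\eta W+z\ell\ \text{ is bounded.}
\]
Lemma~\ref{Umono} gives $\Psi'\le\cB\cA\Psi$, and Lemma~\ref{cone}(iii) gives $\Psi'/\Omega'\to0$ at infinity. If $\Psi'/\Omega'$ had a positive maximum $C$, then \eqref{strict} would yield $\Psi'\le C\,\cB\cA\Omega<C\Omega'$ everywhere, which is absurd. Hence $\Psi$ is nonincreasing, and so is $h$.

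It follows that $\tilde\eta=\eta-(zW)'=W(h-1)$ changes sign at most once, from positive to negative. By \eqref{virial}, we have $\int q\tilde\eta=0$. Since $(\kappa+z)W/q$ is increasing by Proposition~\ref{bounds}(ii), we conclude that $\int(\kappa+z)W\tilde\eta\le0$. Now \eqref{dvirial} gives
\[
\int\dot q\le\int(\kappa+z)W(zW)'-\int q=\frac\kappa2\int W^2-\int q=-\frac12\int zW^2 .
\]
Therefore
\[
-\frac\lambda2\,\frac{dM}{d\lambda}=2\int_{\R^2}P\xi\,dx=\pi\lambda^2\int\dot q\le-\frac{\lambda^2}2\int_{\R^2}|x|^2N_\lambda^2\,dx ,
\]
which is the asserted inequality. By Proposition~\ref{bounds}(iv), we have $\frac25\pi P_\lambda(0)^2\le M(\lambda)\le6\pi P_\lambda(0)^2$, so $M$ is comparable to $1+\lambda^2$. As $M$ is continuous at $\lambda=0$, it maps $[0,\infty)$ bijectively onto $[\|Q\|_{L^2}^2,\infty)$. \hfill$\blacksquare$

\appendix

\section{Continuity of $K_\lambda$}\label{appK}

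\begin{lemma}\label{K}
For $\lambda\ge0$ and $P\in\Hr$, the operator $\xi\mapsto K_\lambda(P\xi)$ is compact from $\Hr$ to $C_0$. It depends continuously on $(\lambda,P)\in[0,\infty)\times\Hr$ in the operator norm.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the completion of $C_c^\infty[0,\infty)$ in the norm $\|f\|_\infty+\|zf'\|_\infty$. For $\lambda>0$, the inequality $\kappa+\tau(z-\kappa)\ge\tau z$ gives
\[
|K_\lambda f(z)|\le\frac{2\kappa}{z}\,\|zf'\|_\infty .
\]
An integration by parts gives
\begin{equation}\label{parts}
K_\lambda f(z)=\frac1{1-\lambda^2z}\Big(f(z)-\frac12\int_0^1\tau^{-1/2}f\big(\kappa+\tau(z-\kappa)\big)\,d\tau\Big).
\end{equation}
Using the first formula for $z\ge\kappa/2$ and the second for $z\le\kappa/2$, we see that $K_\lambda:\mathcal F\to C_0$ is bounded uniformly in $\lambda$.

Let $f$ be smooth and supported in $[0,a]$. Then $K_\lambda f\in C_0$ is clearly continuous in $\lambda>0$. If $\kappa>2a$, then $K_\lambda f$ is supported in $[0,a]$, and the integral in \eqref{parts} is $O(a/\kappa)$ there. So $K_\lambda f\to f$ as $\lambda\to0$. By density, $K_\lambda$ is strongly continuous on $[0,\infty)$.

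Radial functions on $\R^2$ satisfy
\[
\|f\|_\infty+\|r^{1/2}f\|_\infty+\|r^{1/2}\partial_rf\|_\infty\le C\|f\|_{H^2},
\]
and $\Hr$ embeds into $C^{1,1/2}$ on annuli. Hence multiplication is bounded from $\Hr\times\Hr$ to $\mathcal F$. For smooth $P$ with compact support, the map $\xi\mapsto P\xi\in\mathcal F$ is compact by the Arzel\`a--Ascoli theorem. By density, the same holds for all $P\in\Hr$. Finally, a bounded and strongly continuous family of operators becomes norm continuous when it is composed on the right with a compact operator.
\end{proof}

\section{Complete Monotonicity of $Q$}\label{appQ}

Write $Q(x)=p(z)$, and let
\[
\mathcal H_j=-\partial_r^2-r^{-1}\partial_r+j^2r^{-2}+1-3Q^2\qquad\text{on }L^2((0,\infty),r\,dr).
\]
The function $rp_1=-\frac12\partial_rQ$ is positive and solves $\mathcal H_1(rp_1)=0$. Hence $\mathcal H_1\ge0$ and $\mathcal H_j\ge(j^2-1)r^{-2}$.

Let $j\ge2$, and assume that $p_i\ge0$ for all $i<j$. Applying $(-d/dz)^j$ to the equation $-4(zp')'+p=p^3$, we find that $f=r^jp_j$ satisfies
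\[
\mathcal H_jf=r^j\big((p^3)_j-3p^2p_j\big)\ge0 .
\]
Testing with the negative part $f_-$ gives $\langle f_-,\mathcal H_jf_-\rangle\le0$, and so $f_-=0$. By induction, $p$ is completely monotone. As $p$ is bounded and vanishes at infinity, Bernstein's theorem yields \eqref{mix}.

\end{document}
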